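\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Hs}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}

\title{On intermediate subnets of conformal inclusions:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu's classification of the intermediate
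subnets for four infinite series of conformal inclusions. The main step
writes zero as a sum of three nonnegative terms, and treats the four
series together. No branching rules, fusion rules, induced sectors or
free fermion computations are used. The same argument classifies the
simple intermediate vertex operator algebras.
\end{abstract}

\section{Introduction}

Let $\A\subset\B$ be an inclusion of conformal nets with finite index.
The subnets lying between $\A$ and $\B$ form a lattice. When $\A$ is the
fixed point net of a finite group, this is the lattice of subgroups with
the order reversed. Wall's conjecture on the number of maximal subgroups
therefore suggests a bound for the number of minimal, and of maximal,
intermediate subnets, namely the dimension of the commutant of $\A$ in
the vacuum representation of $\B$ (cf.\ Conjecture 1.2 of \cite{X}).

To test this bound, Xu determined all intermediate subnets for four
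series of conformal inclusions $G\subset H$ (Th.~3.8 and Th.~3.11 of
\cite{X}). Apart from $\B$, they are simple current extensions of $\A$.
He deduced the corresponding statement for vertex operator algebras
(VOAs) in Th.~3.14 of \cite{X}. His proof uses Wassermann's fusion
rules, induction of sectors, the $S$-matrix, and the branching rules of
\cite{ABI,LL}, and it needs a separate argument for the fourth series.

The closest work to the present paper is that of Kac, M\"oseneder
Frajria, Papi and Xu \cite{KMPX}. They prove the VOA statement for all
maximal conformal embeddings in classical Lie algebras, and relate the
extensions to the center of $G$. They start from the decomposition
formulas for symmetric pairs in \cite{CKMP}, extend these to the other
classical cases, and write the highest weight vectors as fermionic
monomials. A calculation with Wick's formula then produces a weight one
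vector in the intermediate algebra, and the combinatorics of the
decomposition decides when this vector is new.

Our purpose is to prove Xu's classification (Th.~\ref{main} and
Th.~\ref{voa}) without decomposing the vacuum representation. There are
two steps. The key one is Prop.~\ref{key}: every highest weight vector
for $LG$ is an extremal weight vector for $LH$. We regard its weight
under a maximal torus of $H$ as a random vector with integer
coordinates. The Sugawara formula and the inequality $j(j-1)\ge0$ for
integers $j$ force the variance to vanish. The other step is the identity
$Px_rv=(Px)_rv$ for the projection $P$ onto an intermediate subnet. It
shows that the extremal weights occurring in a proper subnet lie in the
Cartan subalgebra of $G$. Such a weight exponentiates to an element of
$\ker(G\to H)$, and the subgroups of this kernel give Xu's list.

Several ideas are taken from earlier work. The division into cases
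according to the weight one space is from \cite{X}. The statement of
Prop.~\ref{key} can be read off from the explicit highest weight vectors
in \cite{CKMP,KMPX}; our contribution is its direct proof. Our use of
$P$ replaces, in dual form, the extraction of a weight one vector in
\cite{KMPX}. Lemma~\ref{proj} is a standard kind of locality argument
(cf.\ \cite{X}, and \cite{CKLW} for a general theory that we do not
need). The description of simple currents by paths ending in the center
is also well known (cf.\ \cite{PS,TL,DLM}). The independent results on
Jones--Wassermann subfactors in \S4 of \cite{X} are not considered here.

In \S2 we fix notation and state the standard facts we use. The proofs
are in \S3.

\section{Preliminaries}

\subsection{The conformal inclusions}\label{incl}

The four series, with the representation $U=\CC^N$ of $G$ that defines
the homomorphism $G\to H$, are
\begin{align}
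SU(n)_{n-2}&\subset SU(N)_1, & U&=\textstyle\bigwedge^2\CC^n, & n&\ge4;\label{c1}\\
SU(n)_{n+2}&\subset SU(N)_1, & U&=S^2\CC^n, & n&\ge2;\label{c2}\\
SU(n)_{n}&\subset Spin(N)_1, & U&=\mathfrak{sl}_n, & n&\ge3;\label{c3}\\
SU(n)_m\times SU(m)_n&\subset SU(N)_1, & U&=\CC^n\otimes\overline{\CC^m}, & n,m&\ge2.\label{c4}
\end{align}
For $n=2$ the two sides of (\ref{c3}) coincide, and there is nothing to
prove. Write $G=\prod_sSU(n_s)$, with one or two factors, and let $k_s$
be the levels. The kernel $Z$ of $G\to H$ is a finite central subgroup.

We view the complexified Lie algebras $\g\subset\h$ as algebras of
operators on $U$. The normalized invariant form of $\h$ is
\[
(x,y)=\kappa\tr_U(xy),\qquad \|x\|^2=(x,x^*),
\]
where $\kappa=1$ for $SU(N)$ and $\kappa=\frac12$ for $Spin(N)$. On
$\mathfrak{sl}_{n_s}$ it is $k_s$ times the usual trace form. Let
$\Delta_s$ be the roots of $\mathfrak{sl}_{n_s}$, and let $E_\alpha$,
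$\alpha\in\Delta_s$, be its off-diagonal matrix units. We regard the
fundamental weights $\Lambda_j$ as traceless diagonal matrices, and put
$\Lambda_0=0$. For a weight $\lambda$ of $\g$, let $|\lambda_s|$ be the
usual length of its $s$-th component.

Let $\ft$ be the space of real diagonal elements of $\g$. Let
$\fs\supset\ft$ be $i$ times the Lie algebra of a maximal torus of $H$.
Choose an orthonormal basis $u_1,\dots,u_N$ of $U$ that diagonalizes
$\fs$, and write $X_1,\dots,X_N$ for the diagonal entries of $X\in\fs$.
Since $\fs$ commutes with $\ft$, it is orthogonal to every $E_\alpha$.
We identify weights of $\h$ with elements of $\fs$ by means of
$(\cdot,\cdot)$. All roots of $\h$ then have integer entries.

Let $\p$ be the orthogonal complement of $\g$ in $\h$. By Pieri's rule,
$\p$ is irreducible in cases (\ref{c1}) and (\ref{c2}), with highest
weight $\Lambda_2+\Lambda_{n-2}$ and $2\Lambda_1+2\Lambda_{n-1}$
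respectively. In case (\ref{c4}) it is the irreducible module
$\mathfrak{sl}_n\otimes\mathfrak{sl}_m$. In case (\ref{c3}) it is the
sum of two inequivalent, mutually dual irreducible modules, with highest
weights $2\Lambda_1+\Lambda_{n-2}$ and $\Lambda_2+2\Lambda_{n-1}$. So in
all cases
\begin{equation}\label{selfdual}
\text{the only self-dual $\g$-submodules of $\p$ are $0$ and $\p$.}
\end{equation}

\subsection{The vacuum representation}\label{vac}

Let $\pi$ be the level one vacuum representation of $LH$ on $\Hs$, with
vacuum vector $\Omega$, and let $V$ be its space of finite energy vectors
(cf.\ \cite{PS}). For $x\in\h$ the loop $xe^{ir\theta}$ acts on $V$ by an
operator $x_r$, and
\[
[x_r,y_l]=[x,y]_{r+l}+r\delta_{r,-l}(x,y),\qquad (x_r)^*=(x^*)_{-r},
\qquad x_r\Omega=0\ \ (r\ge0).
\]
We identify $\h$ with the energy one subspace through
$x\mapsto x_{-1}\Omega$. Put
$Q^\vee=\{X\in\fs:\exp_H(2\pi iX)=1\}$. For $X\in Q^\vee$ let
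$\gamma_X(\theta)=\exp(-i\theta X)$ and $\Omega_X=\pi(\gamma_X)\Omega$.
This vector is defined up to a phase, and has weight $X$ and energy
$\|X\|^2/2$. We use two standard facts.

\begin{itemize}
\item[\bf A.] \emph{Weights.} If a nonzero vector of $V$ has weight $X$
and energy $d$, then $X$ lies in the root lattice, so that all $X_a$ are
integers, and $\|X\|^2\le2d$. If equality holds, then $X\in Q^\vee$ and
the vector is a multiple of $\Omega_X$. This is Prop.~11.4(a) of
\cite{Kac} for the basic module.

\item[\bf B.] \emph{Sugawara formula.} Since the inclusion is conformal,
the Virasoro operators on $V$ are the Sugawara operators of $\hat\g$
(cf.\ \cite{GNO,Kac}). In particular, for $\xi\in V$,
\[
2\langle L_0\xi,\xi\rangle=\sum_s\frac1{k_s+n_s}\sum_x
\Bigl(\|x_0\xi\|^2+2\sum_{r\ge1}\|x_r\xi\|^2\Bigr),
\]
where $x$ runs over a basis of $\mathfrak{sl}_{n_s}$ that is orthonormal
for $\tr_{\CC^{n_s}}(xy^*)$.
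\end{itemize}
By unitarity, every $\hat\g$-submodule of $V$ is a direct sum of
irreducible highest weight modules.

\subsection{Nets and subnets}\label{nets}

For an interval $I\subset S^1$, let $\A(I)\subset\B(I)$ be the von
Neumann algebras generated by $\pi$ of the loops in $G$, respectively
$H$, supported in $I$. These are conformal nets (cf.\ \cite{FG}). An
\emph{intermediate subnet} is an isotonic, conformally covariant family
of von Neumann algebras with $\A(I)\subset\C(I)\subset\B(I)$.

By the Reeh--Schlieder theorem, $\Hs_\C=\overline{\C(I)\Omega}$ does not
depend on $I$. So the orthogonal projection $P$ onto $\Hs_\C$ commutes
with every $\C(I)$ and with the M\"obius group. There is a vacuum
preserving conditional expectation $\B(I)\to\C(I)$ (Lemma 13 of
\cite{Lo}). As $\Omega$ is separating, this gives
\begin{equation}\label{recover}
\C(I)=\{b\in\B(I): b\Omega\in\Hs_\C\}.
\end{equation}
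In particular $\C$ is determined by $\Hs_\C$.

For $x\in\h$ and smooth $f=\sum f_re^{ir\theta}$, put
$x(f)=\sum f_rx_r:V\to\Hs$. When $x=x^*$ and $f$ is real, $x(f)$ is
essentially self-adjoint, and its closure generates
$t\mapsto\pi(\exp(itfx))$ up to phases (cf.\ \cite{GW}). If $f$ is
supported in $I$, locality therefore gives
\begin{equation}\label{local}
\langle c\,x(f)\Omega,\xi\rangle=\langle c\,\Omega,x^*(\bar f)\xi\rangle
\qquad(c\in\B(I'),\ \xi\in V),
\end{equation}
where $I'$ is the complementary interval. By linearity this holds for
complex $x$ and $f$ as well.

\subsection{Simple currents}\label{simple}

For $z\in Z$ let $L^zG$ be the set of smooth maps $\gamma:\mathbb R\to G$
with $\gamma(\theta)=z\gamma(\theta+2\pi)$. Such a map defines a loop in
$H$, and we write $\pi(\gamma)$ for the corresponding operator. We say
that $\gamma$ is supported in $I$ if this loop is. Each $L^zG$ contains
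elements supported in any given interval.

The set $L^zG$ is a coset of $LG$ and normalizes $LG$. Hence
\[
\Hs_z:=\pi(\gamma)\Hs_\A\qquad(\gamma\in L^zG)
\]
does not depend on $\gamma$ and is irreducible under $LG$. Moreover
\begin{equation}\label{shift}
\pi(\gamma)\Hs_{z'}=\Hs_{zz'}\qquad(\gamma\in L^zG).
\end{equation}
Put $V_z=V\cap\Hs_z$. If $X\in\ft\cap Q^\vee$, then
$z=\exp_G(2\pi iX)$ lies in $Z$ and $\gamma_X\in L^zG$. Thus
$\Omega_X\in V_z$.

To identify $\Hs_z$, write $z=\exp_G(2\pi iX)$ with
$X=(\Lambda_{j_s})_s$ and $0\le j_s<n_s$. Then $\alpha(X)\in\{0,1\}$ for
$\alpha>0$. Since
$\pi(\gamma_X)^*(E_\alpha)_r\pi(\gamma_X)=(E_\alpha)_{r+\alpha(X)}$, the
vector $\Omega_X$ is killed by $(E_\alpha)_0$ and $(E_{-\alpha})_1$ for
all $\alpha>0$. It is therefore a highest weight vector, of weight
$(k_s\Lambda_{j_s})_s$. In the notation $\omega^j=k\Lambda_j$ of
\cite{X}, $\Hs_z$ is the simple current $(\omega^{j_s})_s$. In particular
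the $\Hs_z$ are inequivalent, and hence mutually orthogonal.

\section{Intermediate subnets of the four series}

\subsection{Highest weight vectors}

Write $E^\alpha_{ab}=\langle E_\alpha u_b,u_a\rangle$, and define
nonnegative numbers $w_{ab}$ and $D_a$ by
\[
w_{ab}=\sum_s\frac{\kappa}{k_s+n_s}\sum_{\alpha\in\Delta_s^+}|E^\alpha_{ab}|^2,
\qquad \kappa D_a=\sum_b(w_{ab}+w_{ba}).
\]

\begin{lemma}\label{weights}
(1) $D_a\le1$. Equality holds only in case (\ref{c3}), when $u_a$ has
$\ft$-weight zero.

(2) Suppose that $V$ contains a $\hat\g$-highest weight vector of weight
$\lambda$ and energy $d$. If $M\in\fs$ satisfies $(x,M)=\lambda(x)$ for
all $x\in\ft$, then
\[
2d-\|M\|^2=\sum_{a,b}w_{ab}\bigl((M_a-M_b)-(M_a-M_b)^2\bigr).
\]
\end{lemma}

\begin{proof}
Ad (1): Let $\mu$ be the $\ft$-weight of $u_a$, and let $\chi_s$ be the
Casimir eigenvalue of $\mathfrak{sl}_{n_s}$ on $U$. Then
\[
D_a=\sum_s\frac1{k_s+n_s}\sum_{\alpha\in\Delta_s}\|E_\alpha u_a\|^2
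=\sum_s\frac{\chi_s-|\mu_s|^2}{k_s+n_s}.
\]
On $\bigwedge^2\CC^n$, $S^2\CC^n$, $\mathfrak{sl}_n$ and $\CC^n$ the
Casimir eigenvalues are, in this order,
\[
\frac{2(n-2)(n+1)}n,\qquad\frac{2(n-1)(n+2)}n,\qquad2n,\qquad\frac{n^2-1}n.
\]
So $\sum_s\chi_s/(k_s+n_s)$ equals $1$ in case (\ref{c3}) and $1-1/N$ in
the other cases.

Ad (2): Apply {\bf B} to the highest weight vector and to
$M_{-1}\Omega$. For the latter, note that $x_0M_{-1}\Omega=[x,M]_{-1}\Omega$,
that $x_1M_{-1}\Omega=(x,M)\Omega$, and that $M$ is orthogonal to every
$E_\alpha$. We obtain
\begin{align*}
2d&=\sum_s\frac1{k_s+n_s}\Bigl(|\lambda_s|^2
 +\sum_{\alpha\in\Delta_s^+}\lambda([E_\alpha,E_{-\alpha}])\Bigr),\\
\|M\|^2&=\sum_s\frac1{k_s+n_s}\Bigl(|\lambda_s|^2
 +\sum_{\alpha\in\Delta_s^+}\|[M,E_\alpha]\|^2\Bigr).
\end{align*}
The matrix $[M,E_\alpha]$ has entries $(M_a-M_b)E^\alpha_{ab}$. Hence
\begin{align*}
\lambda([E_\alpha,E_{-\alpha}])=([M,E_\alpha],E_\alpha^*)
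 &=\kappa\sum_{a,b}|E^\alpha_{ab}|^2(M_a-M_b),\\
\|[M,E_\alpha]\|^2&=\kappa\sum_{a,b}|E^\alpha_{ab}|^2(M_a-M_b)^2,
\end{align*}
and (2) follows by subtraction.
\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{key}
Every $\hat\g$-highest weight vector in $V$ is a multiple of $\Omega_X$
for some $X\in Q^\vee$.
\end{proposition}

\begin{proof}
Let $v$ be a unit highest weight vector of weight $\lambda$ and energy
$d$. Write it as a finite sum $v=\sum_Xv_X$ of $\fs$-weight vectors. We
regard $X$ as a random element of $\fs$ with probabilities $\|v_X\|^2$.
Let $M=\EE X$, let $\sigma_a^2$ be the variance of $X_a$, and let $X'$
be an independent copy of $X$. Put $Y_{ab}=X_a-X'_b$. Then
\begin{align*}
\EE\bigl(2d-\|X\|^2\bigr)&=2d-\|M\|^2-\kappa\sum_a\sigma_a^2,\\
\EE\bigl(Y_{ab}(Y_{ab}-1)\bigr)&=\sigma_a^2+\sigma_b^2+(M_a-M_b)^2-(M_a-M_b).
\end{align*}
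Every value of $X$ restricts to $\lambda$ on $\ft$, so
Lemma~\ref{weights}(2) applies to $M$. Multiply the second line by
$w_{ab}$, sum over $a,b$, and add the first line. The terms involving
$d$ and $M$ cancel, leaving
\begin{equation}\label{three}
\EE\bigl(2d-\|X\|^2\bigr)
+\sum_{a,b}w_{ab}\,\EE\bigl(Y_{ab}(Y_{ab}-1)\bigr)
+\kappa\sum_a(1-D_a)\sigma_a^2=0 .
\end{equation}
The first term is nonnegative by {\bf A}, the second because $Y_{ab}$ is
an integer, and the third by Lemma~\ref{weights}(1). So all three vanish.

By the third term, $X_a$ is constant whenever $D_a<1$. The only other
coordinates occur in case (\ref{c3}), where $u_a\in\mathfrak{sl}_n$ is a
diagonal matrix. For such an $a$, choose $\alpha>0$ with
$\alpha(u_a)\ne0$. Let $u_b$ and $u_{b'}$ span the weight spaces of
$\alpha$ and $-\alpha$ in $U$. Since $[E_{\pm\alpha},u_a]\neq0$, we have
$w_{ba}>0$ and $w_{ab'}>0$. The coordinate $X_b$ is a constant $j$, and
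$X_{b'}=-j$ because $X\in\mathfrak{so}(U)$. By the second term of
(\ref{three}), both $j-X_a$ and $j+X_a$ lie in $\{0,1\}$. As $X_a$ is an
integer, $X_a=0$.

Thus $X$ is constant in all cases. The first term of (\ref{three}) gives
$\|X\|^2=2d$, and {\bf A} completes the proof.
\end{proof}

\subsection{The projection onto a subnet}

\begin{lemma}\label{proj}
Let $\C$ be an intermediate subnet, let $P$ be the projection onto
$\Hs_\C$, and put $W=V\cap\Hs_\C$. Then
\begin{equation}\label{module}
Px_rv=(Px)_rv\qquad(x\in\h,\ r\in\mathbb Z,\ v\in W).
\end{equation}
\end{lemma}

\begin{proof}
The projection $P$ commutes with $L_0$ and $L_{-1}$, and
$x_{-r-1}\Omega=L_{-1}^rx_{-1}\Omega/r!$ for $r\ge0$. Hence
$Px(f)\Omega=(Px)(f)\Omega$. Let $f$ be supported in $I$, and let
$c\in\C(I')$ and $\xi\in V$. Using (\ref{local}) twice, and $Pc=cP$, we get
\[
\langle c\Omega,x^*(\bar f)P\xi\rangle
=\langle c\,x(f)\Omega,P\xi\rangle
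=\langle c\,(Px)(f)\Omega,\xi\rangle
=\langle c\Omega,(Px)^*(\bar f)\xi\rangle .
\]
The vectors $c\Omega$ are dense in $\Hs_\C$, so in the two outer terms we
may replace $c\Omega$ by $v$. This gives $Px(f)v=(Px)(f)v$. A partition
of unity removes the condition on the support, and we take
$f=e^{ir\theta}$.
\end{proof}

We state the consequence of (\ref{module}) in a form that also applies to
VOAs. Put $V_\A=V\cap\Hs_\A$.

\begin{proposition}\label{alt}
Let $P$ be a linear projection of $V$ onto a subspace $W\supset V_\A$.
Suppose that $P$ commutes with $L_0$ and satisfies (\ref{module}). Then
either $W=V$, or $W=\bigoplus_{z\in K}V_z$ for a subset $K\subset Z$.
\end{proposition}

\begin{proof}
Put $\fc=P\h\supset\g$. By (\ref{module}), $W$ is invariant under $x_r$
for all $x\in\fc$. In particular it is a $\hat\g$-module, and $\fc$ is a
$\g$-module. Taking $r=1$ and $v=y_{-1}\Omega$ in (\ref{module}) gives
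\[
(x,y)=(Px,y)\qquad(x\in\h,\ y\in\fc).
\]
So the form is nondegenerate on $\fc$, and $P$ kills the orthogonal
complement of $\fc$ in $\h$. Hence $\fc\cap\p$ is self-dual, and by
(\ref{selfdual}) either $\fc=\h$ or $\fc=\g$. If $\fc=\h$, then $W$ is an
$\hat\h$-submodule containing $\Omega$, so $W=V$.

Suppose that $\fc=\g$, and consider an irreducible $\hat\g$-summand of
$W$. By Prop.~\ref{key} it is generated by some $\Omega_X$. If $x\in\fs$
is orthogonal to $\ft$, then it is orthogonal to $\g$, and so
\[
(x,X)\,\Omega_X=Px_0\Omega_X=(Px)_0\Omega_X=0 .
\]
Therefore $X\in\ft\cap Q^\vee$. By \S\ref{simple} the summand is $V_z$
with $z=\exp_G(2\pi iX)$.
\end{proof}

\subsection{The classification}

For a subgroup $K\subset Z$, let $\C_K(I)$ be the von Neumann algebra
generated by all $\pi(\gamma)$ with $\gamma\in\bigcup_{z\in K}L^zG$
supported in $I$. This family of paths is preserved by reparametrization,
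so $\C_K$ is an intermediate subnet. By (\ref{shift}),
\[
\Hs_{\C_K}=\bigoplus_{z\in K}\Hs_z .
\]
In particular distinct subgroups give distinct subnets.

\begin{theorem}\label{main}
For each of the inclusions (\ref{c1})--(\ref{c4}), the intermediate
subnets are $\B$ and the simple current extensions $\C_K$, where $K$ runs
over the subgroups of $Z$. The spectra of the $\C_K$ are as follows.

(1) For (\ref{c3}), $Z\cong\mathbb Z_n$ if $n$ is odd and
$Z\cong\mathbb Z_{n/2}$ if $n$ is even. The spectra are
$\bigoplus_{l=0}^{n/q-1}\omega^{ql}$, where $q$ divides $n$, and $q$ is
even if $n$ is even.

(2) For (\ref{c1}) and (\ref{c2}), $Z$ is trivial if $n$ is odd, so no
subnet lies strictly between $\A$ and $\B$. If $n$ is even, then
$Z\cong\mathbb Z_2$ and $\C_Z$ has spectrum $1\oplus\omega^{n/2}$.

(3) For (\ref{c4}), $Z\cong\mathbb Z_p$ with $p=\gcd(n,m)$. The spectra
are $\bigoplus_{l=0}^{p/q-1}(\omega^{qln/p},\dot\omega^{qlm/p})$, where
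$q$ divides $p$ and the dot refers to $SU(m)$.
\end{theorem}

\begin{proof}
Let $\C\ne\B$ be an intermediate subnet. By (\ref{recover}),
$\Hs_\C\neq\Hs$. Lemma~\ref{proj} and Prop.~\ref{alt} then give
$\Hs_\C=\bigoplus_{z\in K}\Hs_z$ for a subset $K\subset Z$ containing $1$.

Let $z,z'\in K$, and choose $\gamma\in L^zG$ supported in $I$. Then
$\pi(\gamma)\in\B(I)$ and $\pi(\gamma)\Omega\in\Hs_z\subset\Hs_\C$, so
$\pi(\gamma)\in\C(I)$ by (\ref{recover}). Hence
$\Hs_{zz'}=\pi(\gamma)\Hs_{z'}\subset\Hs_\C$. Since $Z$ is finite, $K$ is
a subgroup, and $\C=\C_K$ by (\ref{recover}).

It remains to compute $Z$. By \S\ref{simple}, the label $\omega^j$
corresponds to the central element
$\exp(2\pi i\Lambda_j)=e^{-2\pi ij/n}$ of $SU(n)$.

Ad (1): The operator $\operatorname{ad}\Lambda_j$ has the eigenvalues $1$
and $-1$, each $j(n-j)$ times, and its other eigenvalues are zero. The
loop it generates in $SO(N)$ is thus a product of $j(n-j)$ full plane
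rotations. It lifts to a loop in $Spin(N)$ exactly when $j(n-j)$ is even.
This holds for all $j$ if $n$ is odd, and just for even $j$ if $n$ is even.

Ad (2): A scalar $\zeta$ acts on $U$ by $\zeta^2$, so
$Z=\{\pm1\}\cap SU(n)$.

Ad (3): A pair of scalars $(\zeta,\zeta')$ acts on $U$ by
$\zeta\overline{\zeta'}$, so $Z=\{(\zeta,\zeta):\zeta^p=1\}$.
\end{proof}

\begin{remark}
The list contains a repetition, $\C_Z=\B$, exactly when some $\Hs_z$ has
lowest energy one. That energy is $\sum_sk_sj_s(n_s-j_s)/(2n_s)$. So this
happens just for $n=4$ in (\ref{c1}), $n=2$ in (\ref{c2}), $n=3$ in
(\ref{c3}), and $n=m=2$ in (\ref{c4}). If (\ref{c4}) is realized on
$\CC^n\otimes\CC^m$, then $\dot\omega$ is replaced by its inverse.
\end{remark}

\begin{corollary}
For the inclusions (\ref{c1})--(\ref{c4}), the number of subnets strictly
between $\A$ and $\B$ is less than the dimension of the commutant of $\A$
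on $\Hs$. In particular Conjecture 1.2 of \cite{X} holds for them.
\end{corollary}

\begin{proof}
The cyclic group $Z$ has at most $|Z|-1$ nontrivial subgroups. The
commutant contains the $|Z|$ projections onto the spaces $\Hs_z$.
\end{proof}

Finally, $V_\A\subset V$ is an inclusion of affine VOAs with the same
conformal vector, and the same two propositions classify the simple VOAs
in between. No unitarity assumption on these is needed.

\begin{theorem}\label{voa}
The simple VOAs $W$ with $V_\A\subset W\subset V$ are $V$ and the spaces
$V_K=\bigoplus_{z\in K}V_z$, where $K$ is a subgroup of $Z$. They
correspond bijectively to the intermediate subnets, with the same spectra.
\end{theorem}

\begin{proof}
For subspaces $S,S'\subset V$, let $S\cdot S'$ be the span of the
coefficients of $Y(u,\zeta)u'$ with $u\in S$ and $u'\in S'$. By the
Borcherds identity and skew symmetry, this product is associative and
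commutative on $L_{-1}$-invariant subspaces (cf.\ \S3 of \cite{KMPX}).
The vectors $\Omega_X$ are the standard generators of the lattice VOA of
$Q^\vee$ inside $V$ (cf.\ \cite{FK}; for $\h=\mathfrak{so}_N$ with $N$
odd, use the subalgebra $\mathfrak{so}_{N-1}$). Thus, up to a phase,
\[
Y(\Omega_X,\zeta)\Omega_{X'}=\zeta^{(X,X')}
\exp\Bigl(\sum_{r\ge1}X_{-r}\zeta^r/r\Bigr)\Omega_{X+X'},
\]
where $X_{-r}$ denotes a mode of $X$. Take $X,X'\in\ft\cap Q^\vee$
representing $z,z'\in Z$. The coefficients above lie in $V_{zz'}$ and are
not all zero. Since $V_z=V_\A\cdot\CC[L_{-1}]\Omega_X$, it follows that
\begin{equation}\label{fuse}
V_z\cdot V_{z'}=V_{zz'} .
\end{equation}
So $V_K$ is a sub-VOA when $K$ is a subgroup. It is simple, because a
nonzero ideal contains some $V_z$, and hence contains
$V_{z^{-1}}\cdot V_z\ni\Omega$.

Conversely, let $W$ be simple. The VOA $V$ has a nondegenerate symmetric
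invariant bilinear form, for which different energy spaces are orthogonal
and $\Omega$ is not isotropic (cf.\ \cite{Li}). The orthogonal complement
$W^\perp$ is a $W$-module. The ideal $W\cap W^\perp$ does not contain
$\Omega$, so it is zero, and $V=W\oplus W^\perp$. The resulting
projection $P$ onto $W$ commutes with $Y(v,\zeta)$ for $v\in W$, and in
particular with $L_0$ and $L_{-1}$. For $x\in\h$ and $v\in W$, skew
symmetry gives
\[
PY(x,\zeta)v=e^{\zeta L_{-1}}Y(v,-\zeta)Px=Y(Px,\zeta)v,
\]
which is (\ref{module}). By Prop.~\ref{alt}, either $W=V$ or
$W=\bigoplus_{z\in K}V_z$. In the second case $K$ is a subgroup by
(\ref{fuse}).
\end{proof}

\end{document}
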